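\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[plainpages=false]{hyperref}
\numberwithin{equation}{section}

\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[prop]{Remark}
\newtheorem{exa}[prop]{Example}
\newtheorem{defi}[prop]{Definition}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\D}{\mathcal D}
\newcommand{\V}{\mathcal V}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Sasaki-Einstein metrics and reductive group actions]{Sasaki-Einstein metrics and reductive group actions of arbitrary complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

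\begin{abstract}
In this paper, we extend the barycentre criterion for $G$-Sasaki Einstein metrics to Fano cones with an arbitrary action of a connected reductive group. No dense orbit is assumed, and the Reeb field may be irregular. We show that a Sasaki-Einstein metric exists if and only if the barycentre condition holds together with an explicit stability condition on the quotient by a Borel subgroup. When the general orbits are spherical and the quotient has class group of rank one, the second condition is the K-polystability of a single log Fano pair, whose boundary we compute. As applications, we obtain a criterion by finitely many inequalities for a class of cones of arbitrary complexity, and we decide the existence problem for all cones cut out by linear relations among determinants of a given size.
\end{abstract}

\maketitle

\tableofcontents

\setcounter{section}{-1}

\section{Introduction}

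In this paper, we study Sasaki-Einstein metrics on cones with an action of a reductive group $G$, without any assumption on the orbits. Our starting point is a theorem of Li and Zhu \cite[Theorem 0.1]{LZ}. They consider Sasaki manifolds whose cone contains a dense $G\times G$-orbit isomorphic to $G$. They prove that an Einstein metric exists exactly when a weighted barycentre of the moment polytope lies in an explicit relatively open cone. This is the Sasaki counterpart of Delcroix's criterion \cite{De}, and it extends the toric theory of Futaki, Ono and Wang \cite{FOW}.

The criterion has since been proved for weighted solitons on spherical Fano varieties \cite{LLW}, and by Nghiem for all spherical log Fano cones \cite{Ng}. These results require a dense orbit of a Borel subgroup $B$. The codimension of a general $B$-orbit is called the \emph{complexity}. In complexity one there are combinatorial criteria for torus actions \cite{IS, CS}, and for reductive group actions on Fano varieties by work of Rogers and of Y. Li and Z. Li. In higher complexity, the reductions known to us concern tori. Miao and Wang \cite{MW, W1} pass to a multigraded linear series on a variety of lower dimension, and \cite{CDFKM, Ma} compare certain conic bundles with log pairs on their base. In other directions, see \cite{JP} for extremal Sasaki metrics and \cite{WZ} for solitons on non-compact $G$-manifolds.

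Our goal is to remove the dense orbit hypothesis, for every connected reductive group and every complexity.

To state the results, we fix some notation. Let $Y={\rm Spec}\,R$ be a Fano $G$-cone of dimension $n+1$ with Reeb field $\xi$ (Definition \ref{def-cone}). The main example is the cone, with its vertex, over a compact Sasaki manifold $M^{2n+1}$ with $\omega^T_g\in\frac{\pi}{n+1}c_1^B(M)$. Let $T\subset B$ be a maximal torus and $U$ the unipotent radical of $B$. The weights of the $B$-eigenfunctions in $R$ generate a lattice $\Lambda$ and a cone $\mathfrak C_+$. Put $F=\C(Y)^B$. Its transcendence degree $c$ is the complexity. Choose rational $B$-eigenfunctions $e_\lambda$ of weight $\lambda\in\Lambda$ with $e_{\lambda+\mu}=e_\lambda e_\mu$, and write $R^U=\bigoplus M_\lambda e_\lambda$ with $M_\lambda\subset F$.

By \cite[Theorem 3.4]{AH}, applied to $R^U$, there is a normal projective variety $Z$ with function field $F$ such that
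\begin{equation}\label{AH}
M_\lambda=H^0(Z,\lfloor\D(\lambda)\rfloor),\qquad \lambda\in\mathfrak C_+\cap\Lambda .
\end{equation}
Here $\D(\lambda)$ is a $\Q$-Cartier divisor. It depends piecewise linearly on $\lambda$, and it is big when $\lambda$ is interior to $\mathfrak C_+$. Any pair $(Z,\D)$ with these properties may be used below.

Let $\Phi$ be the set of positive roots which are not orthogonal to $\Lambda$. On the polytope $\mathcal P_+=\{y\in\mathfrak C_+\,|\,\xi(y)=n+1\}$ we define a probability measure and its barycentre by
$$d\nu={\rm const}\cdot\vol(\D(y))\prod_{\alpha\in\Phi}\langle y,\alpha\rangle\,dy,\qquad bar(\mathcal P_+)=\int_{\mathcal P_+}y\,d\nu .$$
Let $\gamma$ be the weight of the holomorphic volume form of $Y$, and put $\kappa=\gamma+\sum_{\alpha\in\Phi}\alpha$. Let $\Sigma\subset\Lambda$ be the linearly independent set of spherical roots (cf. Section 2). Denote by $\Xi$ the relative interior of the cone generated by $\Sigma$. If $bar(\mathcal P_+)-\kappa\in\Xi$, we write
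$$bar(\mathcal P_+)-\kappa=\sum_{\sigma\in\Sigma}b_\sigma\sigma,\qquad b_\sigma>0 .$$

For a prime divisor $E$ over $Z$ and a big divisor $L$ on $Z$, put
$$S(L;E)=\frac1{\vol (L)}\int_0^\infty\vol(L-tE)\,dt .$$
In Section 2 we attach two kinds of rational numbers to $E$. The number $a(E)$ comes from the volume form of $Y$, see \eqref{a}. The numbers $c_\sigma(E)$ come from the action of the root vectors, see \eqref{c}. We set
\begin{equation}\label{betaZ}
\beta_Z(E)=a(E)-\sum_{\sigma\in\Sigma}b_\sigma c_\sigma(E)+\int_{\mathcal P_+}\big(\ord_E\D(y)-S(\D(y);E)\big)\,d\nu .
\end{equation}
Our first main result is the following.

\begin{theo}\label{main}
A Fano $G$-cone $(Y,\xi)$ is Sasaki-Einstein if and only if the following two conditions hold:
\begin{itemize}
\item[(a)] $bar(\mathcal P_+)-\kappa\in\Xi$;
\item[(b)] $\beta_Z(E)\ge0$ for every prime divisor $E$ over $Z$, with equality only if $\ord_E$ is induced by a $\C^*$-action on $Y$ which commutes with $G$.
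\end{itemize}
\end{theo}

When $c=0$, the variety $Z$ is a point and (b) is empty. We then recover the theorem of Li and Zhu, and that of Nghiem for cones without boundary. In general, Theorem \ref{main} reduces a problem in dimension $n+1$ to the barycentre condition and a problem in dimension $c$. The two are linked, since the coefficients $b_\sigma$ of (a) enter (b).

For a large class of actions, (b) is an ordinary stability condition. Suppose that the general $G$-orbits are spherical, for instance isomorphic to a group with its two-sided action. We say that $Z$ is a \emph{proportional quotient} if its prime divisors are exactly those which come from divisors of $Y$, and all $\D(\lambda)$ are proportional to one ample class (Definition \ref{def-prop}). The second requirement is automatic when ${\rm Cl}(Z)$ has rank one.

\begin{theo}\label{pair}
Let $(Y,\xi)$ be a Fano $G$-cone with spherical general orbits and a proportional quotient $Z$. If {\rm (a)} holds, then formula \eqref{Delta} defines an effective $\mathbb R$-divisor $\Delta$ on $Z$ with $-(K_Z+\Delta)$ ample. The cone $(Y,\xi)$ is Sasaki-Einstein if and only if {\rm (a)} holds and the pair $(Z,\Delta)$ is K-polystable.
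\end{theo}

The coefficient of a prime divisor in $\Delta$ is a sum of three nonnegative terms. They record the multiplicity of the fibre over it, the reducibility of that fibre, and the degeneration of the orbits in it. If $\xi$ is quasi-regular, then $\Delta$ is rational, and the last condition says that $(Z,\Delta)$ has a K\"ahler-Einstein metric \cite{LXZ}.

Combining Theorem \ref{pair} with Fujita's criterion for hyperplane arrangements \cite{Fu}, we get a finite test in any complexity.

\begin{cor}\label{arr}
In Theorem \ref{pair}, suppose that {\rm (a)} holds, $Z=\PP^c$ and $\Delta=\sum_i d_i\{H_i=0\}$, with linear forms $H_i$ and $d_i>0$. Then $(Y,\xi)$ is Sasaki-Einstein if and only if every subspace $V$ spanned by some of the $H_i$ satisfies
\begin{equation}\label{flat}
\sum_{H_i\in V}d_i\le\frac{\dim V}{c+1}\sum_id_i ,
\end{equation}
with equality only if $V$ has a complement which contains all the remaining $H_i$.
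\end{cor}

In the following family the general orbits are isomorphic to $SL_m(\C)^N$, and we show that (a) always holds.

\begin{theo}\label{det}
Let $m\ge2$. Let $\Pi\subset\C^N$ be a linear subspace of dimension $c+1$ on which no coordinate function $H_1,\dots,H_N$ vanishes identically. The cone
$$Y_\Pi=\{(A_1,\dots,A_N)\in M_{m\times m}(\C)^N\,|\,(\det A_1,\dots,\det A_N)\in\Pi\},$$
with Reeb field proportional to the Euler field, is Sasaki-Einstein if and only if the forms $H_i|_\Pi$ satisfy the condition of Corollary \ref{arr} with all $d_i$ equal.
\end{theo}

Our method differs from the K-energy argument of \cite{LZ}. We use the Yau-Tian-Donaldson theorem for cones in its valuative form (Theorem \ref{YTD}), and we compute on the space of $G$-invariant valuations. The splitting of such a valuation into a valuation of $F$ and a linear function on $\Lambda$ goes back to Luna, Vust and Knop (cf. \cite{Kn1, Ti}). It underlies the results in complexity zero and one quoted above.

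Some condition like (b) is unavoidable, because for $G=\C^*$ the quotient can be any Fano manifold. Without a proportional quotient, (b) remains an algebraic condition. For spherical general orbits it has the form of a coupled K-stability condition (Remark \ref{coupled}). We do not prove that it is then equivalent to the solvability of a coupled K\"ahler-Einstein equation on $Z$.

The paper is organized as follows. Section 1 recalls Fano cones and the valuative criterion. In Section 2, we describe the invariant valuations and their log discrepancies. The $\beta$-invariant is reduced to $Z$ in Section 3, where Theorem \ref{main} is proved. Theorem \ref{pair} is proved in Section 4 and Corollary \ref{arr} in Section 5. Section 6 contains examples and the proof of Theorem \ref{det}.

\section{Fano cones with group structure}

A \emph{Fano cone} is a normal affine variety $Y={\rm Spec}\,R$ with klt singularities, together with a Reeb field $\xi$. This means that $\xi$ lies in the Lie algebra of a compact torus of automorphisms, and has positive weight on every non-constant eigenfunction in $R$.

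\begin{defi}\label{def-cone}
Let a connected reductive group $G$ act on a Fano cone $(Y,\xi)$ of dimension $n+1$, with $\xi$ in the centre of its Lie algebra. For some $m_0>0$, the sheaf $\mathcal O(m_0K_Y)$ has a generator $s$ which is a $G$-eigenvector. Write its weight as $m_0\gamma$. We call $(Y,\xi)$ a \emph{Fano $G$-cone} if $\xi(\gamma)=n+1$. We call it \emph{Sasaki-Einstein} if it carries a Ricci-flat K\"ahler cone metric with Reeb field $\xi$.
\end{defi}

If the vertex is the only singular point, such a metric is a Sasaki-Einstein metric on the link. Otherwise it is understood in the weak sense of \cite{Li}.

A \emph{divisorial valuation} of a function field is $v=t\ord_D$, where $t\in\Q_{\ge0}$ and $D$ is a prime divisor on a normal birational model. Functions of $D$ are extended to $v$ by homogeneity. For such a valuation of $\C(Y)$ we put
$$A(v)=t\Big(1+\frac1{m_0}\ord_Ds\Big).$$
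This is the log discrepancy when $v$ has a centre on $Y$.

For a finite-dimensional space $V$ of functions, let $\tr_vV$ be the sum of the values of $v$ on a basis adapted to the filtration by $v$. Let $R_\lambda\cong V_\lambda\otimes M_\lambda$ be the isotypic component of $R$ of highest weight $\lambda$. For $G$-invariant $v$, set
$$S(v)=(n+1)\lim_{t\to\infty}\frac{\sum_{\xi(\lambda)\le t}\tr_vR_\lambda}{\sum_{\xi(\lambda)\le t}\xi(\lambda)\dim R_\lambda},\qquad \beta(v)=A(v)-S(v).$$

A $\C^*$-action $\eta$ on a variety defines the valuation $\wt_\eta(g)=\ord_{t=0}(\eta(t)\cdot g)$. We call $v$ a \emph{product valuation} of $Y$ if it is a nonnegative rational multiple of $\wt_\eta$, for an action $\eta$ on $Y$ which commutes with $G$. A valuation of $F$ is \emph{induced} by $\eta$ if it is the restriction of such a multiple. Since $m_0A(\wt_\eta)$ is the weight of $s$, and $\tr_{\wt_\eta}$ is a sum of weights, we have
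\begin{equation}\label{odd}
\beta(\wt_{\eta^{-1}})=-\beta(\wt_\eta).
\end{equation}

The only analytic input of this paper is the following known theorem.

\begin{theo}\label{YTD}
A Fano $G$-cone is Sasaki-Einstein if and only if $\beta(v)\ge0$ for every $G$-invariant divisorial valuation $v$, with equality only for product valuations.
\end{theo}

This is the valuative form of the Yau-Tian-Donaldson theorem for cones. For an isolated singularity, the equivalence of existence with equivariant K-polystability is due to Collins and Sz\'ekelyhidi \cite{CS}. The general case is due to C. Li \cite{Li}, through the theory of weighted solitons \cite{HL, BLXZ}. For the passage to $G$-equivariant degenerations in that case, see \cite{Zh, W2, Ng}. The Futaki invariant of a special degeneration is a positive multiple of $\beta$ of its valuation \cite{LWX}. On a K-semistable cone one has $\beta\ge0$ \cite{XZ}, and a divisorial valuation with $\beta=0$ defines a special degeneration \cite{BLXZ, Hu, W1}.

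Two conventions in our statement are harmless. First, one usually takes only valuations centred at the vertex. Any $v$ becomes such after twisting by a large rational Reeb vector in the centre of $G$, and this does not change $\beta$ once the Futaki character vanishes. Second, if $\wt_\eta$ is $G$-invariant, then $G$ lies in the parabolic subgroup of ${\rm Aut}(Y,\xi)$ defined by $\eta$. As $G$ is reductive, $\eta$ can be conjugated to commute with $G$ without changing $\wt_\eta$.

We use the same form of stability for pairs. Let $\Delta$ be an effective $\mathbb R$-divisor on a normal projective variety $Z$, with $L=-(K_Z+\Delta)$ ample. We call $(Z,\Delta)$ \emph{K-polystable} if $A_{Z,\Delta}(E)\ge S(L;E)$ for all prime divisors $E$ over $Z$, with equality only if $\ord_E$ is a multiple of $\wt_\eta$ for some $\eta:\C^*\to{\rm Aut}(Z,\Delta)$. Such a pair is klt. A point is K-polystable by convention.

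\section{Invariant valuations}

\subsection{Local structure}
Fix a $B$-eigenfunction $f\in R$ whose weight is interior to $\mathfrak C_+$. The stabilizer $P$ of the line $\C f$ is parabolic, and $\Phi$ is the set of roots of its unipotent radical $P^u$. For $\alpha\in\Phi$, let $X_\alpha\in\mathfrak g$ be a root vector of weight $-\alpha$. Put
$$p_\alpha=\frac{X_\alpha f}{f},\qquad W=\{x\in Y\,|\,f(x)\ne0,\ p_\alpha(x)=0\ \ \forall\alpha\in\Phi\}.$$
The local structure theorem (\cite{BLV}, \cite[Theorem 2.3]{Kn2}) states that the action map $P^u\times W\to\{f\ne0\}$ is an isomorphism, and that the $p_\alpha$ are affine coordinates on the factor $P^u$.

All highest weights in $R$ are orthogonal to the roots of the Levi subgroup of $P$. Hence $\C[W]=R^U[f^{-1}]$, and
$$R\subset\mathcal A:=F[\Lambda][p_\alpha,\ \alpha\in\Phi],\qquad F[\Lambda]=\bigoplus_{\lambda\in\Lambda}Fe_\lambda .$$
The ring $\mathcal A$ is a localization of $R$, so $\mathfrak g$ acts on it by derivations. The group $P$ preserves $\C[p]$ and acts on each $Fe_\lambda$ by a character. For $h\in\mathcal A$, we write $h|_W\in F[\Lambda]$ for its constant term in $p$.

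Let $\mathfrak N={\rm Hom}(\Lambda,\Q)$. For a divisorial valuation $v_0$ of $F$ and $w\in\mathfrak N$, define a $P$-invariant valuation of $\C(Y)$ by
$$[v_0,w]\Big(\sum g_{\lambda,I}\,e_\lambda\, p^I\Big)=\min_{\lambda,I}\big(v_0(g_{\lambda,I})+w(\lambda)\big),\qquad g_{\lambda,I}\in F .$$
The coefficients of a polynomial in $p$ and its values at the points of $P^u$ span the same complex vector space. Thus $v=[v_0,w]$ satisfies
\begin{equation}\label{gauss}
v(h)=\min_{u\in P^u}v\big((u\cdot h)|_W\big),\qquad h\in\mathcal A .
\end{equation}

Let $e_1,\dots,e_r$ be the functions $e_\lambda$ attached to a basis of $\Lambda$. The form $\Omega=\bigwedge_\alpha dp_\alpha\wedge\bigwedge_jd\log e_j$ is a $B$-eigenvector of weight $-\sum_{\alpha\in\Phi}\alpha$. Comparing weights, we get $m_0\kappa\in\Lambda$ and
\begin{equation}\label{s}
s=e_{m_0\kappa}\,\Omega^{m_0}\wedge\omega
\end{equation}
for a rational $m_0$-canonical form $\omega$ on $Z$. For a prime divisor $E$ over $Z$, we put
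\begin{equation}\label{a}
a(E)=1+\frac1{m_0}\ord_E\omega .
\end{equation}

\begin{lem}\label{form}
Every $G$-invariant divisorial valuation of $\C(Y)$ has the form $[v_0,w]$. Every $[v_0,w]$ is divisorial, and
$$A([v_0,w])=a(v_0)+w(\kappa).$$
\end{lem}

\begin{proof}
Let $v$ be $G$-invariant. Since $X_\alpha f$ lies in the span of $Gf$, we have $v(p_\alpha)\ge0$. We claim that $v(\sum h_Ip^I)=\min v(h_I)$ for $h_I\in\C(W)$.

We may assume that the minimum is $0$. If the claim fails, the residues of the $h_I$ give a nonzero polynomial which vanishes at the residue $\bar p$ of $p$. Its coefficients are $P^u$-invariant, so it vanishes at all translates $u\cdot\bar p$ with $u\in P^u(\C)$. These are Zariski dense in the affine space over the residue field, a contradiction.

By $T$-invariance, we also have $v(\sum g_\lambda e_\lambda)=\min v(g_\lambda e_\lambda)$. The restriction $v_0=v|_F$ is divisorial, by Abhyankar's inequality. Thus $v=[v_0,w]$ with $w(\lambda)=v(e_\lambda)$.

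Now let $v_0=t\ord_E$, and let $z_1,\dots,z_c$ be local coordinates at a general point of $E=\{z_1=0\}$. Then $[v_0,w]$ is a monomial valuation in $(z_1,e_1,\dots,e_r)$ with rational weights, so it is divisorial. The form $\Omega\wedge d\log z_1\wedge dz_2\wedge\dots\wedge dz_c$ has a simple pole along the corresponding divisor. The formula follows from \eqref{s}. The case $v_0=0$ is the same, without $z_1$.
\end{proof}

\subsection{The valuation polyhedra}
Let $\mathcal Q$ be the set of nonzero functions among
\begin{equation}\label{Q}
(X_\alpha p_{\alpha'})|_W,\qquad \frac{(X_\alpha g)|_W}{g},
\end{equation}
where $\alpha,\alpha'\in\Phi$ and $g$ is a rational $B$-eigenfunction. Each $q\in\mathcal Q$ can be written as $q=q^0e_{-\tau(q)}$ with $q^0\in F$, where $\tau(q)$ is $\alpha+\alpha'$ or $\alpha$.

\begin{prop}\label{inv}
The valuation $v=[v_0,w]$ is $G$-invariant if and only if $v(q)\ge0$ for all $q\in\mathcal Q$. Equivalently, $w(\tau(q))\le v_0(q^0)$ for all $q\in\mathcal Q$.
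\end{prop}

\begin{proof}
If $v$ is $G$-invariant, then $v(Xh)\ge v(h)$ for $X\in\mathfrak g$ and $h\in R$. By the quotient rule this holds for all $h\in\C(Y)$. Since $v(h|_W)\ge v(h)$ on $\mathcal A$, we get $v(q)\ge0$.

Conversely, assume that $v\ge0$ on $\mathcal Q$. We claim that
$$v((Xh)|_W)\ge v(h),\qquad X\in\mathfrak g,\ h\in\mathcal A .$$
For $X\in\mathfrak p$ this follows from $P$-invariance. For $X=X_\alpha$ it holds when $h$ is a $B$-eigenfunction or one of the $p_{\alpha'}$, and the Leibniz rule gives the general case. By \eqref{gauss},
$$v(Xh)=\min_{u\in P^u}v\big((({\rm Ad}_uX)(u\cdot h))|_W\big)\ge\min_{u\in P^u}v(u\cdot h)=v(h).$$
So the subspaces $\{h\in R\,|\,v(h)\ge t\}$ are $\mathfrak g$-stable, and hence $G$-stable.
\end{proof}

Only finitely many weights $\tau(q)$ occur. For fixed $v_0$, the values $v_0(q^0)$ lie in a discrete set. They are bounded below, because $dg/g$ has at most a simple pole along any divisor. Therefore
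$$\V(v_0)=\{w\in\mathfrak N\,|\,[v_0,w]\text{ is $G$-invariant}\}$$
is a polyhedron. Its recession cone is $\V(0)=\{w\,|\,w(\tau(q))\le0\ \ \forall q\}$, which has full dimension since it contains the image of the negative Weyl chamber.

On each extremal ray of the cone generated by the $\tau(q)$, we choose one of these weights. The chosen weights form the set $\Sigma$ of \emph{spherical roots}. Their normalization will play no role. For $\sigma\in\Sigma$, put
\begin{equation}\label{c}
c_\sigma(v_0)=\min\{v_0(q^0)/t\;|\;q\in\mathcal Q,\ \tau(q)=t\sigma,\ t>0\}.
\end{equation}

We now use a theorem of Knop (\cite[Satz 9.2]{Kn1}, see also \cite[Chapter 4]{Ti}). It states that $\V(0)$ is defined by linearly independent inequalities, and that the same is true, for each $v_0\neq0$, of the cone
$$\{(t,w)\,|\,t\ge0,\ w\in\V(tv_0)\}.$$

\begin{prop}\label{poly}
The set $\Sigma$ is linearly independent, and
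$$\V(v_0)=\{w\in\mathfrak N\,|\,w(\sigma)\le c_\sigma(v_0)\ \ \forall\sigma\in\Sigma\}.$$
\end{prop}

\begin{proof}
The first statement is Knop's theorem for $\V(0)$. Let $v_0\ne0$. Since $\V(0)$ has full dimension, $\{t=0\}$ is a facet of the cone above. The other facet inequalities restrict to independent inequalities on $\{t=0\}$, and they define $\V(0)$. So their linear parts in $w$ are the spherical roots, up to positive factors. Each facet inequality of $\V(v_0)$ must occur among those of Proposition \ref{inv}. This identifies the constants with \eqref{c}.
\end{proof}

\section{The reduced $\beta$-invariant}

\begin{lem}\label{S}
If $v=[v_0,w]$ is $G$-invariant, then
$$S(v)=w(bar(\mathcal P_+))+\int_{\mathcal P_+}\big(S(\D(y);v_0)-v_0(\D(y))\big)\,d\nu .$$
\end{lem}

\begin{proof}
The filtration of $R$ by $v$ consists of $G$-submodules, so it is determined on highest weight vectors. Hence
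$$\tr_vR_\lambda=\dim V_\lambda\cdot\big(w(\lambda)\dim M_\lambda+\tr_{v_0}M_\lambda\big).$$
By Weyl's formula, $\dim V_\lambda$ is a polynomial on $\Lambda$ whose leading term is a constant multiple of $\prod_{\alpha\in\Phi}\langle\lambda,\alpha\rangle$.

We may take $v_0=\ord_E$, with $E$ on a smooth model over $Z$. Let $\lambda_k/k\to y$, with $y$ interior to $\mathfrak C_+$. By \eqref{AH} and the continuity of the volume, for $t\ge0$ we have
$$\dim\{g\in M_{\lambda_k}\,|\,v_0(g)+v_0(\D(\lambda_k))\ge kt\}=\frac{k^c}{c!}\vol(\D(y)-tE)+o(k^c).$$
Therefore
$$\frac{\tr_{v_0}M_{\lambda_k}}{k\dim M_{\lambda_k}}\longrightarrow S(\D(y);v_0)-v_0(\D(y)).$$
Moreover $\dim M_\lambda\le C(1+|\lambda|)^c$, and $|v_0|\le C|\lambda|$ on $M_\lambda\setminus\{0\}$.

By dominated convergence, the two sums in the definition of $S(v)$, rescaled by the same power of $t$, converge to integrals over $\mathfrak C_+\cap\{\xi\le1\}$. The two integrands are homogeneous of the same degree. So their ratio can be computed on $\mathcal P_+$, where $\xi=n+1$.
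\end{proof}

By Lemmas \ref{form} and \ref{S}, for $w\in\V(0)$ we have
\begin{equation}\label{central}
\beta([0,w])=-w(bar(\mathcal P_+)-\kappa).
\end{equation}
If (a) holds, the same lemmas give, for $w\in\V(v_0)$,
\begin{equation}\label{split}
\beta([v_0,w])=\beta_Z(v_0)+\sum_{\sigma\in\Sigma}b_\sigma\big(c_\sigma(v_0)-w(\sigma)\big).
\end{equation}
By Proposition \ref{poly}, all the terms $c_\sigma(v_0)-w(\sigma)$ are nonnegative, and they vanish simultaneously for some $w\in\mathfrak N$. Thus
\begin{equation}\label{min}
\beta_Z(v_0)=\min\{\beta(v)\,|\,v\text{ is $G$-invariant and divisorial},\ v|_F=v_0\}.
\end{equation}
In particular, $\beta_Z$ does not depend on the choices made.

Put $\mathfrak N_0=\{w\in\mathfrak N\,|\,w(\sigma)=0\ \ \forall\sigma\in\Sigma\}$.

\begin{lem}\label{twist}
The valuation $[0,w]$ is a product valuation if and only if $w\in\mathfrak N_0$. If $[v_0,w]$ is a product valuation and $w'\in\mathfrak N_0$, then so is $[v_0,w+w']$.
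\end{lem}

\begin{proof}
Let $w'\in\mathfrak N_0$. Both valuations $[0,\pm w']$ are $G$-invariant. They equal $\pm w'(\lambda)$ on $R_\lambda\setminus\{0\}$, and their value on a sum of isotypic components is the minimum. Hence $R_\lambda R_\mu$ only involves components $R_{\lambda'}$ with $w'(\lambda')=w'(\lambda+\mu)$.

So a multiple of $w'$ defines a grading of the algebra $R$. This $\C^*$-action commutes with $G$ and with every $G$-equivariant automorphism. Composing actions, we get the second statement and the ``if'' part of the first.

Conversely, suppose that $[0,w]$ is a multiple of $\wt_\eta$. Then $\eta$ acts on each $R_\lambda$ by a single weight, so $[0,-w]$ is a multiple of $\wt_{\eta^{-1}}$. Thus $\pm w\in\V(0)$, that is, $w\in\mathfrak N_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that $(Y,\xi)$ is Sasaki-Einstein. By Theorem \ref{YTD} and \eqref{central}, the vector $bar(\mathcal P_+)-\kappa$ is nonpositive on $\V(0)$. So it equals $\sum b_\sigma\sigma$ with $b_\sigma\ge0$.

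Assume that $b_\sigma=0$ for some $\sigma$. Take $w\in\mathfrak N$ with $w(\sigma)=-1$, vanishing on the other spherical roots. Then $\beta([0,w])=0$, but $[0,w]$ is not a product valuation by Lemma \ref{twist}. This contradicts Theorem \ref{YTD}, and (a) follows. Condition (b) now follows from \eqref{min} and Theorem \ref{YTD}.

Conversely, assume (a) and (b). By \eqref{split}, $\beta\ge0$ on all $G$-invariant divisorial valuations. Let $\beta([v_0,w])=0$. Then $\beta_Z(v_0)=0$, and $w(\sigma)=c_\sigma(v_0)$ for all $\sigma$.

By (b) there is a product valuation $[v_0,w']$. If $v_0=0$ we take the trivial one. Since $\beta\ge0$, identity \eqref{odd} gives $\beta([v_0,w'])=0$. Hence $w'(\sigma)=c_\sigma(v_0)$ as well, and $w-w'\in\mathfrak N_0$. By Lemma \ref{twist}, $[v_0,w]$ is a product valuation. So Theorem \ref{YTD} applies.
\end{proof}

\begin{rem}
If $c=1$, then $Z$ is a curve and the divisors $E$ are its points. By \eqref{a} and \eqref{c}, $\beta_Z$ is constant outside a finite set. So the inequalities in (b) are finite in number, for any $G$ and any $\xi$.
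\end{rem}

\section{The log Fano quotient}

In this section we assume that the general $G$-orbits in $Y$ are spherical, or equivalently that $F=\C(Y)^G$. By Alexeev and Brion \cite[Theorem 3.1]{AB}, the general orbits are then all isomorphic as $G$-varieties.

\subsection{Degeneration of the orbits}
Now $X_\alpha$ annihilates $F$. So in \eqref{Q} it suffices to take $g$ among $e_1,\dots,e_r$, since the other functions are integral combinations of these. From now on $\mathcal Q$ denotes this finite set, which does not depend on the choice of the $e_\lambda$ for the given basis of $\Lambda$. For $\sigma\in\Sigma$, fix $q_\sigma=g_\sigma e_{-\sigma}\in\mathcal Q$ with $g_\sigma\in F$.

\begin{lem}\label{mono}
A positive power of each $q\in\mathcal Q$ is a constant multiple of a monomial in the $q_\sigma$ with nonnegative exponents. Consequently $c_\sigma(v_0)=v_0(g_\sigma)$.
\end{lem}

\begin{proof}
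For some $k>0$ we have $k\tau(q)=\sum k_\sigma\sigma$ with integers $k_\sigma\ge0$. The function $h=q^k/\prod q_\sigma^{k_\sigma}$ has weight zero. So it lies in $F$, and it is constant on each general orbit $O$.

The restrictions of the functions \eqref{Q} to $O$ are built from $f|_O$ and the $e_j|_O$. They do not change when these are multiplied by constants. On a spherical orbit, a $B$-eigenfunction is determined by its weight up to a constant. Hence the value of $h$ on $O$ depends only on the isomorphism class of $O$, and $h$ is constant.

By Proposition \ref{inv}, $[v_0,w]$ is therefore $G$-invariant exactly when it is nonnegative on all the $q_\sigma$. This gives the last statement.
\end{proof}

\subsection{The boundary divisor}
For a $B$-stable prime divisor $D\subset Y$, put $\ell_D(\lambda)=\ord_De_\lambda$.

\begin{defi}\label{def-prop}
A normal projective variety $Z$ with function field $F$ is a \emph{proportional quotient} of $Y$ if the following hold:
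\begin{itemize}
\item[(1)] For each $B$-stable prime divisor $D\subset Y$, the restriction of $\ord_D$ to $F$ is either trivial or equal to $h_D\ord_E$, for a prime divisor $E\subset Z$ and an integer $h_D\ge1$. In the second case we say that $D$ lies over $E$. Every prime divisor of $Z$ occurs in this way.
\item[(2)] The divisors
$$\D(\lambda)=\sum_E\Big(\min_{D\text{ over }E}\frac{\ell_D(\lambda)}{h_D}\Big)E,\qquad\lambda\in\mathfrak C_+\cap\Lambda,$$
are $\Q$-linearly equivalent to multiples of one ample divisor.
\end{itemize}
\end{defi}

A $B$-eigenfunction is regular if and only if it has no pole along any $B$-stable divisor. So this $\D$ satisfies \eqref{AH}. For interior $\lambda$, the dimension of $M_{k\lambda}$ grows like $k^c$, and therefore $\D(\lambda)$ is ample.

A divisor $D$ lying over some $E$ is a component of the divisor of a $G$-invariant function, so it is $G$-stable. By Lemma \ref{form},
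\begin{equation}\label{ordD}
\ord_D=[h_D\ord_E,\ell_D],\qquad 1=h_D\,a(E)+\ell_D(\kappa).
\end{equation}

Assume (a). Put $K_Z=\frac1{m_0}\dv\omega$ and $L=\int_{\mathcal P_+}\D(y)\,d\nu$, and define
\begin{equation}\label{Delta0}
\Delta=-K_Z-L+\sum_{\sigma\in\Sigma}b_\sigma\dv g_\sigma .
\end{equation}

\begin{prop}\label{boundary}
Let $Z$ be a proportional quotient, and assume {\rm (a)}. Then $-(K_Z+\Delta)\sim_{\mathbb R}L$ is ample, and for every prime divisor $E$ over $Z$,
\begin{equation}\label{betapair}
\beta_Z(E)=A_{Z,\Delta}(E)-S(L;E).
\end{equation}
For a prime divisor $E\subset Z$ and any $D$ over $E$, the coefficient of $E$ in $\Delta$ is
\begin{equation}\label{Delta}
\Delta_E=\Big(1-\frac1{h_D}\Big)+\int_{\mathcal P_+}\Big(\frac{\ell_D(y)}{h_D}-\ord_E\D(y)\Big)d\nu+\sum_{\sigma\in\Sigma}b_\sigma\frac{\ord_Dq_\sigma}{h_D}.
\end{equation}
All three terms are nonnegative.
\end{prop}

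\begin{proof}
The first statement is clear from \eqref{Delta0}. By the definition of log discrepancy,
$$A_{Z,\Delta}(E)=a(E)-\ord_E(K_Z+\Delta)=a(E)+\ord_EL-\sum_\sigma b_\sigma\ord_Eg_\sigma .$$
The function $S(\cdot\,;E)$ depends only on the numerical class and is homogeneous of degree one. Since the $\D(y)$ are proportional, $\int S(\D(y);E)\,d\nu=S(L;E)$. Together with Lemma \ref{mono}, this turns \eqref{betaZ} into \eqref{betapair}.

For $E\subset Z$ we have $\Delta_E=1-A_{Z,\Delta}(E)$. By \eqref{ordD} and $\kappa=bar(\mathcal P_+)-\sum b_\sigma\sigma$,
$$a(E)=\frac1{h_D}-\int_{\mathcal P_+}\frac{\ell_D(y)}{h_D}\,d\nu+\sum_\sigma b_\sigma\frac{\ell_D(\sigma)}{h_D}.$$
Also $\ord_Dq_\sigma=h_D\ord_Eg_\sigma-\ell_D(\sigma)$. These identities give \eqref{Delta}. The second term is nonnegative by the definition of $\D$. The third is nonnegative by Proposition \ref{inv}, because $\ord_D$ is $G$-invariant.
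\end{proof}

\subsection{Lifting of automorphisms}
To compare the cases of equality, we need to lift symmetries from $Z$ to $Y$. This is possible because, by \eqref{Delta}, the family of orbits degenerates only over the support of $\Delta$.

\begin{lem}\label{lift}
Under the assumptions of Proposition \ref{boundary}, let $\eta$ be a $\C^*$-action on $Z$ which preserves $\Delta$. Then a positive multiple of $\eta$ lifts to a $\C^*$-action on $Y$ commuting with $G$.
\end{lem}

\begin{proof}
We first lift the action to $R^U$. Since $\C^*$ is connected, it preserves each component of $\Delta$. For every prime divisor $E\not\subset{\rm Supp}\,\Delta$, choose $D(E)$ over $E$. The three terms in \eqref{Delta} vanish, $\nu$ has full support, and all $b_\sigma$ are positive. Therefore
$$h_{D(E)}=1,\qquad \ord_E\D=\ell_{D(E)}\ \text{ on }\mathfrak C_+,\qquad \ord_Eg_\sigma=\ell_{D(E)}(\sigma).$$
Thus $\D'(\lambda)=\sum_{E\not\subset{\rm Supp}\Delta}\ell_{D(E)}(\lambda)E$ is an integral Weil divisor which depends linearly on $\lambda\in\Lambda$. Both $\D(\lambda)-\D'(\lambda)$ and $\dv g_\sigma-\D'(\sigma)$ are supported on $\Delta$.

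Every Weil divisor on $Z$ is linearly equivalent to an $\eta$-invariant one \cite[Theorem 1]{FMSS}. After multiplying $e_1,\dots,e_r$ by suitable elements of $F^*$, we may therefore assume that all $\D'(\lambda)$ are invariant. Then $\D(\lambda)$ and $\dv g_\sigma$ are invariant too. So each $M_\lambda$ is $\eta$-stable, and $g_\sigma$ is an eigenfunction of some weight $k_\sigma$.

The set $\Sigma$ is linearly independent. Replacing $\eta$ by a multiple, we find $w\in{\rm Hom}(\Lambda,\mathbb Z)$ with $w(\sigma)=k_\sigma$ for all $\sigma$. Define automorphisms $\phi_t$ of $\mathcal A$, for $t\in\C^*$, by
$$\phi_t(ge_\lambda)=t^{w(\lambda)}(\eta(t)\cdot g)\,e_\lambda\quad(g\in F),\qquad\phi_t(p_\alpha)=p_\alpha .$$
They preserve $R^U$, commute with $P$, and fix every $q_\sigma$. By Lemma \ref{mono} and the connectedness of $\C^*$, they fix every $q\in\mathcal Q$.

Next we show that $\phi_t$ commutes with $\mathfrak g$. For $X\in\mathfrak g$, consider the derivation $\partial_X=\phi_tX\phi_t^{-1}-X$ of $\mathcal A$. It is zero for $X\in\mathfrak p$. For $X=X_\alpha$ it annihilates $F$. Moreover $(\partial_Xe_j)|_W=0$ and $(\partial_Xp_{\alpha'})|_W=0$, because $\phi_t$ fixes the functions \eqref{Q}. So every $\partial_X$ vanishes along $W$. Since $u\,\partial_X\,u^{-1}=\partial_{{\rm Ad}_uX}$ for $u\in P^u$, it vanishes along all translates of $W$. Hence $\partial_X=0$.

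Finally, $R$ is generated by $R^U$ as a $\mathfrak g$-module. So $\phi_t$ preserves $R$, and it acts on $R_\lambda=V_\lambda\otimes M_\lambda$ through its algebraic action on $M_\lambda e_\lambda$. This is the required lift.
\end{proof}

\begin{proof}[Proof of Theorem \ref{pair}]
The first statement is Proposition \ref{boundary}. By Theorem \ref{main}, it remains to show that under (a), condition (b) is equivalent to the K-polystability of $(Z,\Delta)$. By \eqref{betapair}, the inequalities in the two conditions are the same. We compare the cases of equality.

By Lemma \ref{lift}, the valuation of a $\C^*$-action on $(Z,\Delta)$ is induced by an action on $Y$ which commutes with $G$.

Conversely, let $\eta$ be such an action on $Y$. For interior $\lambda$, it acts on the graded ring $\bigoplus_kM_{k\lambda}e_{k\lambda}$, whose Proj is $Z$. So it acts on $Z$. It preserves $\beta_Z$ by \eqref{min}. It preserves $S(L;\cdot)$ because it fixes the numerical class of $L$. By \eqref{betapair} it preserves $A_{Z,\Delta}$, and hence $\Delta$.
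\end{proof}

\begin{rem}\label{coupled}
Suppose that the general orbits are spherical and (a) holds, but $(Z,\D)$ is any pair as in \eqref{AH}. Formula \eqref{Delta0} still defines an $\mathbb R$-divisor $\Delta$, which need not be effective. The same computation gives
$$-(K_Z+\Delta)\sim_{\mathbb R}\int\D(y)\,d\nu,\qquad \beta_Z(E)=A_{Z,\Delta}(E)-\int S(\D(y);E)\,d\nu .$$
This is the valuative invariant of coupled K-stability, for a continuous decomposition of the log anticanonical class.
\end{rem}

\section{Hyperplane arrangements}

Corollary \ref{arr} follows from Theorem \ref{pair} and the next lemma. For rational coefficients the lemma is due to Fujita \cite{Fu}. An irregular Reeb field gives real coefficients, so we include a proof.

\begin{lem}\label{fujita}
Let $\Delta=\sum d_i\{H_i=0\}$ on $\PP^c$, with real $d_i>0$ and $d=\sum d_i<c+1$. Then $(\PP^c,\Delta)$ is K-polystable if and only if the condition of Corollary \ref{arr} holds.
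\end{lem}

\begin{proof}
Since $\PP^c$ is K-polystable, we may assume that $d>0$. For a space $V$ of linear forms, put
$$\epsilon(V)=\frac d{c+1}\dim V-\sum_{H_i\in V}d_i .$$
If $V$ is not spanned by some of the $H_i$, then $\epsilon(V)$ is strictly larger than its value on the span of the $H_i\in V$. So in the condition we may allow all subspaces $V$.

Let $v$ be a divisorial valuation on $\PP^c$. We evaluate it on linear forms using a generator of $\mathcal O(1)$ at its centre. Put $V^t=\{x\,|\,v(x)\ge t\}$, and let $x_0,\dots,x_c$ be a basis adapted to this filtration. Write $A=A_{\PP^c}(v)$ and $S=S(\mathcal O(1);v)$. Since $\sum_j v(x_j)=\int_0^\infty\dim V^t\,dt$, we have
\begin{multline*}
A_{\PP^c,\Delta}(v)-S(-K_{\PP^c}-\Delta;v)=\Big(1-\frac d{c+1}\Big)\big(A-(c+1)S\big)\\
+\frac d{c+1}\Big(A-\sum_jv(x_j)\Big)+\int_0^\infty\epsilon(V^t)\,dt .
\end{multline*}
The first term is nonnegative because $\PP^c$ is K-semistable. The second is nonnegative because the coordinate hyperplanes form a log canonical boundary, and it vanishes exactly when $v$ is monomial in the $x_j$. In that case the first term vanishes too.

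Suppose that the pair is K-polystable. For a proper subspace $V\ne0$, let $v$ be the order of vanishing along its common zero locus. The right-hand side is then $\epsilon(V)$, so $\epsilon(V)\ge0$. If $\epsilon(V)=0$, then $v$ comes from a $\C^*$-action for which every $H_i$ is an eigenvector. This action has two weight spaces, namely $V$ and the required complement.

Conversely, assume the condition. Then all three terms are nonnegative, and the $H_i$ span the space of linear forms. Suppose that the sum is zero. Then $v$ is monomial in every adapted basis, and $\epsilon(V^t)=0$ for all $t$. So each $V^t$ is spanned by the $H_i$ which it contains, and the other $H_i$ span a complement.

It follows that the spaces $V_t={\rm span}\{H_i\,|\,v(H_i)=t\}$ form a grading which splits the filtration. This grading defines a $\C^*$-action which preserves $\Delta$, and $v$ is a multiple of its valuation.
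\end{proof}

\section{Examples}

In Examples \ref{quad} and \ref{detex} we use the following observation. Let $\xi_0$ be a positive multiple of $\xi$. Let $\mathbb E$ denote the expectation for the probability measure on $\mathfrak C_+$ with density proportional to $e^{-\xi_0(y)}\vol(\D(y))\prod_{\alpha\in\Phi}\langle y,\alpha\rangle$. By homogeneity $\mathbb E[\xi_0(y)]=n+1$, and so
\begin{equation}\label{laplace}
bar(\mathcal P_+)=t\,\mathbb E[y],\qquad t=\frac{\xi_0(\gamma)}{n+1}.
\end{equation}

\begin{exa}
Let $M$ be a $G$-Sasaki manifold in the sense of \cite{LZ}, so that $G\times G$ acts on the cone. Then $c=0$. Each positive root of $G$ occurs twice in $\Phi$, and $\Sigma$ is the set of simple roots. Our polytope is $n+1$ times that of \cite{LZ}, and $\gamma$ is $-\gamma_0$ in their notation. So Theorem \ref{main} becomes \cite[Theorem 0.1]{LZ}.
\end{exa}

\begin{exa}\label{quad}
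Let $\varphi(z_1,\dots,z_k)$, $k\ge2$, be a weighted homogeneous polynomial with an isolated singularity. Normalize the weights $w_i$ so that $\varphi$ has degree $2$, and assume that the weighted projective space $\PP(w)$ is well formed. For $m\ge3$, let $M$ be the link of
$$Y=\{x_1^2+\dots+x_m^2=\varphi(z)\},$$
with Reeb field proportional to $\xi_0=(1,\dots,1,w)$. Put
$$\varepsilon=\frac{(m-1)|w|-(m-2)k}{2(m+k-1)},\qquad |w|=\sum_i w_i .$$
\emph{Then $M$ is Sasaki-Einstein if and only if $\varepsilon>0$ and $(\PP(w),\varepsilon\{\varphi=0\})$ is K-polystable.}

To see this, take $G=SO_m(\C)\times\C^*$. Then $R^U=\C[x_+,z]$ with $x_+=x_1+\sqrt{-1}x_2$. We write a weight as $y=(j,e)$, where $j$ is the degree in $x_+$ and $e$ is the weighted degree in $z$. The fibres of $Y\to\C^k$ are integral. So $\PP(w)$ is a proportional quotient, and over each $E$ there is a single divisor $D$, with $h_D=1$.

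With $f$ a power of $x_+$ times a polynomial in $z$, the functions \eqref{Q} are constant multiples of $q_\sigma=\varphi/x_+^2$. Thus $\sigma=(2,-2)$. From $s=dx\,dz/d(\sum x_i^2-\varphi)$ we get $\kappa=(m-2,|w|)$. The density in \eqref{laplace} is $j^{m-2}e^{k-1}\exp(-j-e)$, so
$$bar(\mathcal P_+)=\frac{m-2+|w|}{m+k-1}\,(m-1,k),\qquad bar(\mathcal P_+)-\kappa=\varepsilon\sigma .$$
By \eqref{Delta}, $\Delta=\varepsilon\{\varphi=0\}$, and Theorem \ref{pair} gives the claim.

Both outcomes of (b) occur with $m=k=3$ and $\varepsilon=\frac1{10}$. First let $\varphi$ define a smooth plane cubic $C$. In the notation of Section 5,
$$\beta_Z(v)=(1-\varepsilon)(A-3S)+\varepsilon(A-v(C)).$$
Both terms are nonnegative. The second vanishes only on multiples of $\ord_C$, where the first is positive. So $M$ is Sasaki-Einstein for every $C$.

Next let $\varphi=z_1^2+z_2^4+z_3^4$. The exceptional curve over the singular point of $\PP(2,1,1)$ has log discrepancy $1$ and $S$-invariant $\frac43(1-\varepsilon)=\frac65$. So the barycentre condition for $G$ holds, but $M$ is not Sasaki-Einstein.
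\end{exa}

\begin{exa}\label{detex}
We consider the cones $Y_\Pi$ of Theorem \ref{det}. The map $Y_\Pi\to\Pi$ is flat, and its fibres are integral with rational singularities. Hence $Y_\Pi$ is a complete intersection with rational singularities, and so it is a Fano cone. It is acted on by $G=(SL_m\times SL_m)^N\times\C^*$. Let $\xi_0$ be the Euler field and $\theta=(c+1)/N$. Then
$$n+1=N(m^2-1+\theta),\qquad t=\frac{m(m-1+\theta)}{m^2-1+\theta}.$$

Let $\delta_{i,j}$ be the leading $j\times j$ minor of $A_i$, so that $\delta_{i,0}=1$ and $\delta_{i,m}=H_i$. Then
$$R^U=\C[\Pi][\delta_{i,j}\,|\,1\le i\le N,\ 1\le j\le m-1].$$
We write a weight as $y=(\mu^{(1)},\dots,\mu^{(N)},e)$. Here $e$ is the degree on $\Pi$, and each $\mu^{(i)}$ is a sequence $\mu_1\ge\dots\ge\mu_{m-1}\ge0$. The minor $\delta_{i,j}$ has $\mu^{(i)}=(1,\dots,1,0,\dots,0)$ with $j$ ones. As in Example \ref{quad}, $Z=\PP(\Pi)$ is a proportional quotient, with a single reduced divisor over each $E$.

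For $f$ we take $\prod_{i,\,j<m}\delta_{i,j}$ times a linear form on $\Pi$. Then $W$ consists of tuples of diagonal matrices. Elementary row and column operations show that the functions \eqref{Q} are constant multiples of the ratios $a_k/a_j$, $j<k$, of diagonal entries of one matrix. So we may take
$$q_{\sigma_{i,j}}=\frac{\delta_{i,j-1}\,\delta_{i,j+1}}{\delta_{i,j}^2},\qquad 1\le j\le m-1 .$$
In Gauss coordinates,
$$\frac{dA}{d\det A}=\prod_{j<m}\delta_j^2\,d\log\delta_j\wedge\bigwedge_\alpha dp_\alpha$$
up to a constant. Hence $\kappa$ has $\mu_k=2(m-k)$ in each block, and $e=c+1$.

In \eqref{laplace}, the variable $e$ and the blocks $\mu^{(i)}$ are independent. We have $\mathbb E[e]=(c+1)/m$, and each block has density proportional to
\begin{equation}\label{laguerre}
\prod_{a<k\le m-1}(\mu_a-\mu_k)^2\prod_{k\le m-1}\mu_k^2\exp(-\mu_k).
\end{equation}
\end{exa}

\begin{lem}\label{tail}
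For $1\le j\le m-2$, put $l=m-j$ and $\Gamma_j=\mathbb E[\sum_{k>j}\mu_k]$. Then
$$\Gamma_j\le\frac{m+1}{m}\,l(l-1).$$
\end{lem}

\begin{proof}
Put $x=\sum_{k>j}\mu_k$ and $x'=\sum_{a\le j}\mu_a$. We integrate by parts along the vector field $\sum_{k>j}\mu_k\partial/\partial\mu_k$. The density \eqref{laguerre} vanishes on the walls of the chamber, so
$$\Gamma_j+2\,\mathbb E\sum_{a\le j<k}\frac{\mu_k}{\mu_a-\mu_k}=l^2-1 .$$
The double sum is at least $x\sum_{a\le j}\mu_a^{-1}\ge j^2x/x'$.

By homogeneity, $x/(x+x')$ is independent of $x+x'$, and $\mathbb E[x+x']=m^2-1$. Jensen's inequality then gives $\mathbb E[x/x']\ge\Gamma_j/(m^2-1-\Gamma_j)$. Thus
$$\Gamma_j+\frac{2j^2\,\Gamma_j}{m^2-1-\Gamma_j}\le l^2-1 .$$
The left-hand side increases with $\Gamma_j$. At the value $\frac{m+1}ml(l-1)$ it equals
$$l^2-1+j(l-1)\Big(\frac{2l}{m+l-1}-\frac1m\Big)>l^2-1 .$$
The lemma follows.
\end{proof}

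\begin{proof}[Proof of Theorem \ref{det}]
The $\sigma_{i,j}$ form a basis of the kernel of $\xi_0$, and this kernel contains $bar(\mathcal P_+)-\kappa$. The data are symmetric in the blocks, so
$$bar(\mathcal P_+)-\kappa=\sum_{i,j}b_j\,\sigma_{i,j}.$$
In the block $\mu^{(i)}$, the root $\sigma_{i,j}$ with $j\le m-2$ has entries $1$ and $-1$ in places $j$ and $j+1$, and it has $e=0$. The root $\sigma_{i,m-1}$ has $\mu^{(i)}=(1,\dots,1,2)$ and $e=-1$.

Comparing the $e$-coordinates, we get
$$b_{m-1}=\theta\Big(1-\frac tm\Big)=\frac{\theta\,m(m-1)}{m^2-1+\theta}>0 .$$
For $j\le m-2$ we apply the linear function $\sum_{k>j}\mu_k$ of one block. With $l=m-j$, this gives
$$t\,\Gamma_j-l(l-1)=-b_j+l\,b_{m-1}.$$
Since $t\,\frac{m+1}m=1+\frac{\theta m}{m^2-1+\theta}$, Lemma \ref{tail} yields
$$b_j\ge\frac{\theta m}{m^2-1+\theta}\big(l(m-1)-l(l-1)\big)=\frac{\theta\,m\,l\,j}{m^2-1+\theta}>0 .$$
So (a) holds for every $\Pi$. If $c=0$, there is nothing more to prove.

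Let $c\ge1$. The first two terms of \eqref{Delta} vanish. The minors $\delta_{i,j}$ with $j<m$ are units along every divisor lying over a divisor of $Z$. Hence
$$\Delta=b_{m-1}\sum_{i=1}^N\{H_i=0\},$$
and the theorem follows from Corollary \ref{arr}.
\end{proof}

For instance, the hypersurface $\det A_1+\dots+\det A_N=0$ is Sasaki-Einstein for all $m,N\ge2$, and so is $Y_\Pi$ for a general subspace $\Pi$.

\end{document}
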